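\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newcommand\bA{{\mathbb A}}
\newcommand\bC{{\mathbb C}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bR{{\mathbb R}}
\newcommand\fa{{\mathfrak a}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fl{{\mathfrak l}}
\newcommand\fp{{\mathfrak p}}
\newcommand\cC{{\mathcal C}}
\newcommand\Qb{\overline{\mathbb Q}}
\newcommand\Qtr{{\mathbb Q}^{\rm tr}}
\newcommand\ktr{k^{\rm tr}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spin}{Spin}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Finite-dimensional $L^2$-cohomology]{Arithmetic groups with finite-dimensional $L^2$-cohomology}
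\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an isotropic, absolutely almost simple group over a number field $k$. In 1983, Borel and Casselman gave a condition on the parabolic subgroups of $G$ under which all its arithmetic subgroups have finite-dimensional $L^2$-cohomology. We prove that their condition is necessary for every $G$ over $k$ if and only if $k$ is totally real or contains a CM field. Over all other fields we prove finite-dimensionality under a strictly weaker condition. The new condition is shown to be necessary for quasi-split groups and for groups of type $A$ and $k$-rank at least two.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Preliminaries on groups over number fields}
Let $k\subset\Qb\subset\bC$ be a number field, and let $G$ be a simply connected, absolutely almost simple, isotropic $k$-group. For any $k$-group $H$ we put $H_\infty=H(k\otimes_\bQ\bR)$. The Lie group $G_\infty$ is connected. We fix a maximal compact subgroup $K$ of it.

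Let $X=\bigoplus_{\tau:k\to\bC}X_\tau$ be the weight lattice in the based root datum of $\Res_{k/\bQ}G$. Let $W$ be the Weyl group and $\rho\in X$ the half sum of the positive roots. The group $\Gal(\Qb/\bQ)$ acts on $X$ by the $*$-action, which permutes the simple roots \cite{T}. We denote complex conjugation by $c_0\in\Gal(\Qb/\bQ)$, and its conjugacy class by $\cC$.

Let $P$ be a parabolic $k$-subgroup with Levi quotient $M$. The based root datum of $\Res_{k/\bQ}M$ has the same lattice $X$ and the same Galois action. We write $W_M$, $w_M$ and $\rho_M$ for its Weyl group, longest element and half sum of positive roots. The Galois action commutes with $w_M$ and fixes $\rho_M$. For an $M$-dominant $\lambda\in X$, let $V_\lambda$ be the irreducible algebraic representation of $\Res_{k/\bQ}M$ with highest weight $\lambda$.

We have $M_\infty=M^1\times A_M$. Here $M^1$ is the common kernel of the absolute values of the rational characters of $\Res_{k/\bQ}M$, and $A_M$ is the connected $\bQ$-split component, with Lie algebra $\fa_M$. We identify $\fa_M^*$ with the real span of the rational characters in $X\otimes\bR$, and write $\lambda_A\in\fa_M^*$ for the restriction of a weight $\lambda$ to $\fa_M$. For instance, $\rho_A=\rho-\rho_M$. Representations of $M^1$ are extended trivially to $A_M$, so their infinitesimal characters are $W_M$-orbits of weights $\mu$ with $\mu_A=0$. If $\Gamma\subset G(k)$ is arithmetic, the image $\Gamma_M$ of $\Gamma\cap P$ in $M$ is a lattice in $M^1$.

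\subsection{$L^2$-cohomology}
Let $\Gamma\subset G(k)$ be an arithmetic subgroup, and let $E$ be an irreducible finite-dimensional complex representation of $G_\infty$. The flat bundle defined by $E$ on $\Gamma\backslash G_\infty/K$ has a natural metric. The \emph{$L^2$-cohomology} $H_{(2)}(\Gamma,E)$ is the total cohomology of the complex of smooth $E$-valued forms $\eta$ such that $\eta$ and $d\eta$ are square-integrable. It injects into the $L^2$-cohomology of any subgroup of finite index.

Since the quotient is not compact, the range of $d$ need not be closed, and $H_{(2)}(\Gamma,E)$ may have infinite dimension. This happens exactly when $0$ lies in the essential spectrum of the Hodge Laplacian \cite{BL}. Finite-dimensionality is a prerequisite for identifying $H_{(2)}(\Gamma,E)$ with a topological invariant such as weighted cohomology \cite{N}.

We will use two facts on relative Lie algebra cohomology. Let $L^+$ be a connected linear reductive Lie group with Lie algebra $\fl$, maximal compact subgroup $K_L$ and Cartan complement $\fp$. Let $\pi$ be an irreducible unitary representation of $L^+$, and let $V$ be an irreducible algebraic one.
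\begin{itemize}
\item[(H1)] The Laplacian acts on $\Hom_{K_L}(\bigwedge\fp,\pi\otimes V)$ by the Casimir eigenvalue of $V$ minus that of $\pi$. The cohomology $H^*(\fl,K_L;\pi\otimes V)$ equals this space if the scalar is zero, and vanishes otherwise \cite[Chapter II]{BW}.
\item[(H2)] This cohomology is non-zero if and only if $\pi$ and $V^*$ have the same infinitesimal character. In that case they also have the same central character.
\end{itemize}
The ``if'' part of (H2) is the theorem of Salamanca-Riba \cite{SR} combined with \cite{VZ}. The rest is Wigner's lemma \cite[Chapter I]{BW}.

\subsection{The Borel--Casselman condition}
Consider the following condition on $G$:
\begin{equation}\tag{BC}
\text{no proper parabolic $k$-subgroup $P$ is such that $P_\infty$ contains a maximal torus of $K$.}
\end{equation}
It does not depend on $K$, because $G_\infty=P_\infty K$.

\begin{theorem}[{\cite[Theorem 4.5]{BC}}]\label{thm-BC}
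If $G$ satisfies {\rm (BC)}, then $H_{(2)}(\Gamma,E)$ is finite-dimensional for all $\Gamma$ and $E$.
\end{theorem}

The problem studied here is whether the converse holds. Borel and Casselman \cite[\S4]{BC} produce infinite-dimensional cohomology from a fundamental parabolic subgroup, using the discrete series of $M^1$. In general, however, (BC) can fail without any such subgroup being rational. Saper \cite{Sap} treats the local problem along the boundary, where the condition of Borel and Casselman does govern finite-dimensionality. To our knowledge, the global converse has not been decided.

\subsection{Critical groups}
Let $\Qtr$ be the union of all totally real number fields. Put $k_0=k\cap\Qtr$ and $\ktr=k\Qtr$. A CM field is a totally imaginary quadratic extension of a totally real number field.

\begin{definition}\label{def-critical}
We call $G$ \textbf{critical} if $k$ contains a CM field, or if $k$ contains no CM field and $G$ is one of the following groups.
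\begin{itemize}
\item[(i)] $SL_m(D)$, where $D$ is a central division algebra of degree $d$ over $k$, and either $m\geq3$, or $m=2$ and $d$ is even.
\item[(ii)] $SU(h)$, where $h$ is a Hermitian form of Witt index $r$ over a division algebra $D$ of degree $d$ with an involution of the second kind, the center $\ell$ of $D$ is a quadratic extension of $k$ contained in $\ktr$, and either $r\geq2$, or $r=1$ and $d$ is even.
\item[(iii)] $\Spin(q)$, where $q$ is an isotropic quadratic form of dimension $2n\geq8$ such that $-\det q$ is a square in $\ktr$.
\item[(iv)] A group of type $E_6$ which is of inner type over $\ktr$ and has a parabolic $k$-subgroup with Levi quotient of type $D_4$.
\end{itemize}
\end{definition}

A comparison of ranks at the real places shows that (BC) fails for every critical group. It fails for many other groups as well. For example, it fails for every $G$ when $k$ is totally imaginary.

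\subsection{Overview}
Section 2 combines the spectral analysis of \cite{BC} with Galois conjugation to obtain a finiteness criterion. Section 3 constructs the automorphic representations needed in the opposite direction. The main results are these:
\begin{itemize}
\item If $G$ is not critical, then $H_{(2)}(\Gamma,E)$ is finite-dimensional for all arithmetic $\Gamma$ and all $E$ (Theorem \ref{thm-finite}).
\item If $G$ is critical, then $H_{(2)}(\Gamma,\bC)$ is infinite-dimensional for some congruence subgroup $\Gamma$, provided that $k$ contains a CM field, or $k$ is totally real, or $G$ is quasi-split, or $G$ has type $A$ and $k$-rank at least two (Theorem \ref{thm-infinite}).
\item The converse of Theorem \ref{thm-BC} holds for all $G$ over $k$ if and only if $k$ is totally real or contains a CM field (Corollary \ref{cor-converse}).
\end{itemize}
We do not decide whether the proviso in the second statement can be removed. The smallest undecided case is $SL_2(D)$, with $D$ a quaternion algebra over a field which is not totally real and contains no CM field.

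The use of Galois conjugation to restrict cohomological weights goes back to Weil \cite{W} for $GL_1$, Harder \cite{H} for $GL_2$, and Clozel \cite{C3} for cusp forms on $GL_n$. Raghuram \cite{R} develops the resulting dichotomy between fields with and without a CM subfield. Proposition \ref{prop-pure} applies this idea to the whole discrete spectrum of a Levi quotient. The construction of cohomological representations from Hecke characters of CM fields follows Labesse--Schwermer \cite{LS} and Clozel \cite{C2}.

\section{A criterion for finite-dimensionality}
We begin by expressing finite-dimensionality in terms of infinitesimal characters. Apart from the use of \cite{SR}, the argument is that of \cite{BC}.

\begin{proposition}\label{prop-spectral}
Let $\Gamma$ be neat, and let $\Lambda\in X$ represent the infinitesimal character of $E^*$. Then $H_{(2)}(\Gamma,E)$ is infinite-dimensional if and only if, for some proper parabolic $k$-subgroup $P$, the space $L^2(\Gamma_M\backslash M^1)$ has an irreducible subrepresentation with infinitesimal character in $W\Lambda$.
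\end{proposition}
\begin{proof}
By Langlands \cite{L}, $L^2(\Gamma\backslash G_\infty)$ is the direct sum of the representations
$$
\int^\oplus I(\omega,\nu)\,d\nu,\qquad I(\omega,\nu)=\Ind_{P_\infty}^{G_\infty}(\omega\otimes e^{i\nu}).
$$
Here $P$ runs over the finitely many $\Gamma$-classes of parabolic $k$-subgroups, including $G$. The representation $\omega$ runs over the irreducible summands of the discrete spectrum of $L^2(\Gamma_M\backslash M^1)$, and $\nu$ runs over the positive chamber of $\fa_M^*$.

The space of square-integrable forms decomposes accordingly. Its fiber at $(\omega,\nu)$ is $\Hom_K(\bigwedge\fp,I(\omega,\nu)\otimes E)$, which is finite-dimensional and independent of $\nu$. By (H1), the Laplacian acts on a non-zero fiber by $e(\omega)+\|\nu\|^2$ for a constant $e(\omega)\geq0$.

If the fiber is non-zero, then $\omega$ contains one of finitely many $(K\cap P_\infty)$-types. Borel and Garland \cite{BG} proved that on the part of the discrete spectrum of a given type, the Casimir eigenvalues have finite multiplicities and no finite accumulation point. So only finitely many $\omega$ have a non-zero fiber and satisfy $e(\omega)\leq1$.

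It follows that $0$ is in the essential spectrum if and only if some $\omega$ with $P\neq G$ has a non-zero fiber and $e(\omega)=0$. By (H1), this means that $H^*(\fg,K;I(\omega,0)\otimes E)\neq0$, where $\fg$ is the Lie algebra of $G_\infty$. Since $I(\omega,0)$ is unitary and of finite length, (H2) completes the proof.
\end{proof}

We now restrict the infinitesimal characters that can occur. In the next two lemmas, $L$ is the Levi quotient of a parabolic $k$-subgroup, $L^+$ is the identity component of $L^1$, and $\lambda\in X$ is $L$-dominant.

\begin{lemma}\label{lem-unitary}
If an irreducible unitary representation $\pi$ of $L^+$ has the infinitesimal character of $V_\lambda|_{L^+}$, then $c_0\lambda=-w_L\lambda+2\lambda_A$.
\end{lemma}
\begin{proof}
The complex conjugate of $\pi$ is its contragredient. Hence $\overline{V_\lambda}=V_{c_0\lambda}$ and $V_\lambda^*=V_{-w_L\lambda}$ have the same infinitesimal character on $L^+$, and so they are isomorphic on $L^+$. Thus $c_0\lambda+w_L\lambda$ lies in $\fa_L^*$. Its restriction to $\fa_L$ is $2\lambda_A$.
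\end{proof}

\begin{lemma}\label{lem-cuspidal}
Suppose that, for some arithmetic subgroup $\Gamma_L\subset L(k)$, a cuspidal subrepresentation of $L^2(\Gamma_L\backslash L^1)$ has the infinitesimal character of $V_\lambda|_{L^1}$. Then
$$
c\lambda=-w_L\lambda+2\lambda_A\qquad\text{for all }c\in\cC.
$$
\end{lemma}
\begin{proof}
We may assume that $\Gamma_L$ is neat and contained in $L^+$. Restricting suitable translates of cusp forms, we get a cuspidal subrepresentation of $L^2(\Gamma_L\backslash L^+)$ with the same infinitesimal character. Put $Y=\Gamma_L\backslash L^+/K_L$, and let $H^*_!$ denote the image of $H^*_c$ in $H^*$. By (H1) and (H2), there is a non-zero cuspidal harmonic form on $Y$ with values in $V_\lambda^*$. Such forms inject into $H^*_!$ by \cite[\S5]{B}. So $H^*_!(Y,V_\lambda^*)\neq0$.

Take $\gamma\in\Gal(\Qb/\bQ)$. The local system $V_\lambda^*$ is defined over $\Qb$, and its conjugate by $\gamma$ is $V_{\gamma\lambda}^*$. Therefore $H^*_!(Y,V_{\gamma\lambda}^*)\neq0$. By Poincar\'e duality, there are closed compactly supported forms $\eta$ and $\eta'$, with values in $V_{\gamma\lambda}^*$ and $V_{\gamma\lambda}$, such that $\int_Y\eta\wedge\eta'\neq0$. The $L^2$-harmonic part of $\eta$ is non-zero. Otherwise $\eta$ would be an $L^2$-limit of differentials of compactly supported forms, and the integral would vanish.

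Now decompose $L^2(\Gamma_L\backslash L^+)$ as a direct integral of irreducible representations. As the Laplacian has a non-zero kernel, (H1) shows that one of them, say $\pi$, satisfies $H^*(\fl,K_L;\pi\otimes V_{\gamma\lambda}^*)\neq0$. By (H2) and Lemma \ref{lem-unitary},
$$
c_0\gamma\lambda=-w_L\gamma\lambda+2\lambda_A.
$$
Applying $\gamma^{-1}$ gives the assertion for $c=\gamma^{-1}c_0\gamma$.
\end{proof}

Note that $\Gamma_L$ need not be a congruence subgroup, and that the conjugate cohomology class need not be cuspidal.

\begin{proposition}\label{prop-pure}
Let $\mu\in X$ be regular and $M$-dominant. If $\mu$ is the infinitesimal character of an irreducible subrepresentation $\omega$ of $L^2(\Gamma_M\backslash M^1)$, then
\begin{equation}\label{eq-pure}
c\mu=-w_M\mu\qquad\text{for all }c\in\cC.
\end{equation}
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem-unitary} to a constituent of $\omega|_{M^+}$ and to $\lambda=\mu-\rho$. Since $\lambda_A=\rho_M-\rho$ and $w_M\rho=\rho-2\rho_M$, we obtain $c_0\mu=-w_M\mu$. It remains to show that $c\mu$ does not depend on $c\in\cC$.

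By \cite{L}, the discrete spectrum is spanned by cusp forms and residues of cuspidal Eisenstein series. So there is a parabolic $k$-subgroup contained in $P$, with Levi quotient $L$, and a cuspidal representation $\sigma$ of $L^1$ with infinitesimal character $\mu'-\mu'_A$ for some $\mu'\in W_M\mu$. Here the subscript $A$ refers to $L$. We take $\mu'$ to be $L$-dominant. Then $\mu'-\rho$ is $L$-dominant as well, because $\mu'$ is regular and integral. Since $\rho-\rho_L\in\fa_L^*$, the restriction of $V_{\mu'-\rho}$ to $L^1$ has the infinitesimal character of $\sigma$.

By Lemma \ref{lem-cuspidal}, $c(\mu'-\rho)$ is independent of $c$, and hence so is $c\mu'$. The Galois action normalizes $W_M$ and preserves $M$-dominance. Thus $c\mu$ is the $M$-dominant member of $W_Mc\mu'$, which is independent of $c$.
\end{proof}

Equation \eqref{eq-pure} has few regular solutions when $k$ contains no CM field. To list them we need a lemma on root systems and a lemma on fields. Simple roots are numbered as in Bourbaki, up to triality in type $D_4$.

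\begin{lemma}\label{lem-roots}
Let $\Phi$ be an irreducible reduced root system with base $\Delta$. Let $I\subsetneq\Delta$, let $w_I$ be the longest element of the Weyl group of $I$, and let $a$ be a diagram automorphism preserving $I$. If $-w_Ia$ fixes a regular vector, then one of the following holds.
\begin{itemize}
\item[(a)] $\Phi=A_{n-1}$, $a=1$, and the composition of $n$ defined by $I$ has at most one odd part.
\item[(b)] $\Phi=D_n$ with $n\geq4$, and $I=\Delta\setminus\{\alpha_1\}$. If $n$ is odd, then $a=1$. If $n$ is even, then $a$ interchanges $\alpha_{n-1}$ and $\alpha_n$.
\item[(c)] $\Phi=E_6$, $a=1$, and $I$ has type $D_4$ or $D_5$.
\end{itemize}
In particular, $a$ is determined by $\Phi$ and $I$.
\end{lemma}
\begin{proof}
Put $\theta=-w_Ia$. A Weyl conjugate of $\theta$ fixes a regular dominant vector, so it is a diagram automorphism. It must be $\beta=-w_\Delta a$. Let $\varpi\neq0$ be the sum of the fundamental weights attached to $\Delta\setminus I$. Then $\theta\varpi=-\varpi$, so $\beta\neq1$.

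If $a$ had order three, then $\Phi=D_4$ and $\theta^3=-w_I$ would fix a regular vector. This contradicts the previous paragraph applied with $a=1$. So $\beta$ has order two, $\Phi$ has type $A$, $D$ or $E_6$, and $a=-w_\Delta\beta$ is as stated.

In type $A_{n-1}$, let $(n_j)$ be the composition. The fixed spaces of $\theta$ and $\beta$ have dimensions $\sum_j\lfloor n_j/2\rfloor$ and $\lfloor n/2\rfloor$. These agree only if at most one $n_j$ is odd.

In type $D_n$, the $(-1)$-eigenspace of $\beta$ is $\bR e_n$. So $\varpi$ is a multiple of some $e_j$. Being dominant, it is a multiple of the first fundamental weight $e_1$.

In type $E_6$, the fixed space of $\beta$ has dimension four. The dimension of the fixed space of $\theta$ is the number of orbits of $-w_I$ on $I$. The proper subdiagrams with at least four nodes are
$$
D_5,\quad D_4,\quad A_5,\quad A_4+A_1,\quad 2A_2+A_1,\quad A_4,\quad A_3+A_1,\quad 2A_2,\quad A_2+2A_1.
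$$
Only the first two have four orbits.
\end{proof}

\begin{lemma}\label{lem-fields}
Suppose that $k$ contains no CM field. Then neither does $\ktr$, and in particular $i\notin\ktr$. Every finite extension $\ell$ of $k$ in $\ktr$ equals $k\ell_0$, where $\ell_0=\ell\cap\Qtr$ and $[\ell_0:k_0]=[\ell:k]$. An element of $k^\times$ is a square in $\ktr$ if and only if it is a square in $k$ times a totally positive element of $k_0$.
\end{lemma}
\begin{proof}
The field $\Qtr(i)$ is Galois over $\bQ$ and contains all CM fields. Every number field in it is totally real or CM. Hence $k\cap\Qtr(i)=k_0$, and restriction is an isomorphism
$$
\Gal(\ktr(i)/k)\longrightarrow\Gal(\Qtr(i)/k_0).
$$
All the assertions follow from the Galois correspondence.
\end{proof}

\begin{proposition}\label{prop-critical}
The group $G$ is critical in each of the following situations.
\begin{itemize}
\item[(1)] For some proper parabolic $k$-subgroup $P$, a regular weight $\mu$ satisfies \eqref{eq-pure}.
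\item[(2)] The field $k$ is totally real and {\rm (BC)} fails.
\end{itemize}
\end{proposition}
\begin{proof}
We may assume that $k$ contains no CM field. In (2), let $P$ be a subgroup violating (BC). In both cases let $\Phi$ be the absolute root system of $G$, and let $I$ be the set of simple roots of $M$. Write $a(g)$ for the diagram automorphism given by $g\in\Gal(\Qb/k)$. Call $g\in\Gal(\Qb/\ktr)$ \emph{odd} if $g(i)=-i$. Odd elements exist by Lemma \ref{lem-fields}, and so they generate $\Gal(\Qb/\ktr)$. We claim that
\begin{equation}\label{eq-claim}
(\Phi,I,a(g))\text{ appears in Lemma \ref{lem-roots} for every odd }g.
\end{equation}
Recall that $\cC$ generates a dense subgroup of $\Gal(\Qb/\Qtr)$. So an odd $g$ acts on $X$ as a product of an odd number of elements of $\cC$.

In (1), it follows that $g\mu=-w_M\mu$. The component of $\mu$ at the inclusion $k\subset\bC$ is therefore fixed by $-w_Ia(g)$. This proves \eqref{eq-claim}.

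In (2), let $v$ be a real place and $K_v$ the corresponding factor of $K$. A maximal torus $T_v$ of $K_v$ lies in $P(k_v)$. It lies in the Levi subgroup stable under the Cartan involution, hence in a maximal $k_v$-torus $T$ of that subgroup. The centralizer of $T_v$ in $G$ is a Cartan subgroup, so $i\operatorname{Lie}T_v$ contains a regular vector $x$. We view $x$ as a weight of $T$, and complex conjugation sends it to $-x$. Declare positive the roots of the unipotent radical of $P$ and the roots of $M$ which are positive on $x$. Complex conjugation preserves the first set and negates the second. So its $*$-action $a_v$ is its natural action followed by $w_I$, and $a_vx=-w_Ix$. Thus $(\Phi,I,a_v)$ appears in Lemma \ref{lem-roots}. In particular, $a_v$ is independent of $v$ and $a_v^2=1$. Every element of $\cC$ is a complex conjugation at some $v$, so \eqref{eq-claim} follows.

By \eqref{eq-claim}, $G$ is of inner type over $\ktr$, unless $\Phi=D_n$ with $n$ even. In that case the $*$-action over $\ktr$ is the one defined by $\ktr(i)$. We now use the classification of \cite{T}.

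For $G=SL_m(D)$, the parts of the composition are multiples of $d$. If $m=2$, they are $(d,d)$, so $d$ is even. For $G=SU(h)$, the composition has the form
$$
(r_1d,\dots,r_td,\ n',\ r_td,\dots,r_1d),\qquad t\geq1,\quad r_1+\dots+r_t\leq r,\quad n'\geq0.
$$
So $r_1d$ is even, which forces $r\geq2$ or $d$ even. Also $\ell\subset\ktr$, because $G$ is inner over $\ktr$.

In type $D_n$, a parabolic $k$-subgroup with $I=\Delta\setminus\{\alpha_1\}$ exists only if $G=\Spin(q)$ with $q$ isotropic. The $*$-action is defined by a square root of $(-1)^n\det q$. For either parity of $n$, we conclude that $-\det q$ is a square in $\ktr$.

In type $E_6$, at least one of $\alpha_1,\alpha_6$ is a distinguished vertex of the Tits index. The index is stable under the opposition involution, so both are distinguished. The set $\{\alpha_1,\alpha_6\}$ is Galois stable, and it defines a parabolic $k$-subgroup with Levi quotient of type $D_4$.
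\end{proof}

\begin{theorem}\label{thm-finite}
If $G$ is not critical, then $H_{(2)}(\Gamma,E)$ is finite-dimensional for every arithmetic subgroup $\Gamma\subset G(k)$ and every $E$.
\end{theorem}
\begin{proof}
We may assume that $\Gamma$ is neat. Suppose that the cohomology is infinite-dimensional. Proposition \ref{prop-spectral} gives a proper $P$ and a representation in the discrete spectrum of $M^1$ whose infinitesimal character $\mu\in W\Lambda$ is regular and integral. Take $\mu$ to be $M$-dominant. Then \eqref{eq-pure} holds by Proposition \ref{prop-pure}, and $G$ is critical by Proposition \ref{prop-critical}.
\end{proof}

\section{Congruence subgroups with infinite-dimensional $L^2$-cohomology}
To apply Proposition \ref{prop-spectral} with $E=\bC$, we must realize a Weyl conjugate of $\rho$ in the discrete spectrum of a proper Levi quotient. The following lemma allows us to work on a more convenient group. We write $\bA_k$ for the adeles of $k$.

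\begin{lemma}\label{lem-derived}
Let $P$ be proper, and let $M'$ be the derived group of $M$. Let $\varphi:M'\to H$ be a $k$-homomorphism onto the derived group of a connected reductive $k$-group $H$. Let $\pi$ be a discrete automorphic representation of $H(\bA_k)$ with unitary central character. View the infinitesimal character $\mu$ of $\pi_\infty\circ\varphi$ as a weight in the span of the roots of $M$. If $\mu\in W\rho$, then $H_{(2)}(\Gamma,\bC)$ is infinite-dimensional for some congruence subgroup $\Gamma$.
\end{lemma}
\begin{proof}
The group $M'$ is simply connected, so $M'_\infty$ is connected. Choose a smooth vector $f\in\pi$ with $f(1)\neq0$, fixed by a compact open subgroup $U_H$ of the finite adelic points. The function $f\circ\varphi$ on $M'_\infty$ is left invariant under a congruence subgroup $\Gamma'\subset M'(k)$. It is square-integrable on $\Gamma'\backslash M'_\infty$. Indeed, the $M'_\infty$-orbit of $1$ in $Z_H(\bA_k)H(k)\backslash H(\bA_k)/U_H$ is open, where $Z_H$ is the center, and the finite invariant measure on $\Gamma'\backslash M'_\infty$ pushes forward to an invariant measure on this orbit. Only finitely many irreducible representations have a given infinitesimal character, so $f\circ\varphi$ lies in the discrete spectrum. We obtain an irreducible $\omega'\subset L^2(\Gamma'\backslash M'_\infty)$ with infinitesimal character $\mu$.

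Let $Z$ be the connected center of $M$, and let $Z^0_\infty$ be the identity component of $Z_\infty$. We claim that $\omega'$ is trivial on the finite group $C=Z^0_\infty\cap M'_\infty$. Take $\mu$ to be $M$-dominant. By (H2), $C$ acts on $\omega'$ as it does on $V_{\mu-\rho}$. The weights $\mu$ and $\rho_M$ vanish on the Lie algebra of $Z_\infty$. So the square of the character of $Z_\infty^0$ on $V_{\mu-\rho}$ is the rational character $-2(\rho-\rho_M)$. As $Z_\infty^0$ is connected, this character of $Z_\infty^0$ is real and positive. It is therefore trivial on $C$.

We can now extend a non-zero smooth vector of $\omega'$ to a $Z^0_\infty$-invariant function on $Z_\infty^0M'_\infty$, the identity component of $M_\infty$. Extend it by zero to $M_\infty$. The resulting function $\tilde f$ is left invariant under $Z_\infty^0\Gamma'$ and has infinitesimal character $\mu$.

Choose a compact open subgroup $U$ of the finite adelic points of $M$ with $M'(k)\cap U\subset\Gamma'$. Put $\Gamma_Z=Z(k)\cap U\cap Z^0_\infty$. The image of $\Gamma_Z$ in the torus $M/M'$ is arithmetic. By Chevalley's theorem \cite{Ch}, it contains a congruence subgroup. So, for a sufficiently small neat congruence subgroup $\Gamma\subset G(k)$, every element of $\Gamma_M$ lies in $U$ and has the same image in $M/M'$ as an element of $\Gamma_Z$. This gives $\Gamma_M\subset\Gamma_Z\Gamma'$.

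Thus $\tilde f$ is a function on $\Gamma_M\backslash M^1$. Pushing forward the invariant measure as before, we see that it is square-integrable. It therefore lies in the discrete spectrum, and Proposition \ref{prop-spectral} applies.
\end{proof}

The representations $\pi$ will come from four known results.
\begin{itemize}
\item[(R1)] Let $F$ be a CM field. For any integers $n_w$, indexed by its infinite places, there is a unitary Hecke character $\xi$ of $F$ with $\xi_w(z)=(z/|z|)^{n_w}$ \cite{W}. Given finitely many finite places fixed by complex conjugation, we may require that $\xi$ is not conjugation invariant at any of them. For this, twist by a character of finite order with prescribed local components \cite[Chapter X]{AT}.

\item[(R2)] Let $\sigma$ be a unitary cuspidal representation of $GL_2(\bA_\ell)$, and let $u(\sigma,b)$ be the discrete representation of $GL_{2b}(\bA_\ell)$ attached to it in \cite{MW}. Let $D$ be a central division algebra of degree $d$ over $\ell$, and suppose that $2b=sd$. Call $u(\sigma,b)$ \emph{compatible} if, at each place where $D$ ramifies, its character does not vanish identically on the regular semisimple classes coming from $GL_s(D)$. A compatible $u(\sigma,b)$ transfers to a discrete automorphic representation of $GL_s(D)$ with the same infinitesimal character. Compatibility always holds when $d\mid b$. See \cite[\S1.5]{BR}.

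\item[(R3)] If $H$ is semisimple, every discrete series representation of $H_\infty$ is the archimedean component of a discrete automorphic representation \cite{C1,Sav}.

\item[(R4)] Let $q'$ be a quasi-split quadratic form of dimension $2m\geq6$. Let $\sigma_1,\dots,\sigma_m$ be distinct unitary cuspidal representations of $GL_2(\bA_k)$ whose partial symmetric square $L$-functions have a pole at $1$. Suppose that the product of their central characters is the quadratic character attached to $(-1)^m\det q'$. Then $\sigma_1\boxplus\dots\boxplus\sigma_m$ is the functorial lift of a generic cuspidal representation of $SO(q')$, compatibly with the local lifts at the infinite places \cite{CKPS,CPS,GRS}.
\end{itemize}

\begin{theorem}\label{thm-infinite}
Let $G$ be critical. Suppose that $k$ contains a CM field, or $k$ is totally real, or $G$ is quasi-split, or $G$ has type $A$ and $k$-rank at least two. Then $H_{(2)}(\Gamma,\bC)$ is infinite-dimensional for some congruence subgroup $\Gamma$, and hence for all its subgroups of finite index.
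\end{theorem}
\begin{proof}
{\bf Case I: $k$ contains a CM field $F$.} Take $\xi$ as in (R1) with all $n_w=1$, and put $\psi=\xi\circ N_{k/F}$. Let $P$ be any proper parabolic $k$-subgroup, and let $\delta_P:M\to GL_1$ be the determinant of the action on the Lie algebra of its unipotent radical. The archimedean component of $\psi\circ\delta_P$ is trivial on $A_M$. It is also trivial on $\Gamma_M$ if $\Gamma$ is a sufficiently small congruence subgroup. At the two embeddings above an infinite place, its infinitesimal character has components
$$
\rho_M+(\rho-\rho_M)=\rho\qquad\text{and}\qquad\rho_M-(\rho-\rho_M)=-w_M\rho.
$$
So the infinitesimal character lies in $W\rho$, and Proposition \ref{prop-spectral} applies.

From now on, $k$ contains no CM field.

\smallskip
\noindent{\bf Case II: $G$ has type $A_{n-1}$.} We use the notation of Definition \ref{def-critical}, with $\ell=k$ in (i). Put
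$$
(s,b)=\begin{cases}(2,d)&\text{if the $k$-rank is at least two,}\\ (1,d/2)&\text{if the $k$-rank is one.}\end{cases}
$$
In rank one, $d$ is even and $G$ is not quasi-split, so $k$ is totally real by hypothesis. Let $P$ be the stabilizer of an $s$-dimensional $D$-subspace, taken to be totally isotropic in (ii). The action on this subspace defines $\varphi:M'\to H=\Res_{\ell/k}GL_s(D)$. The blocks of $M$ have sizes $(2b,n-2b)$ in (i), and $(2b,n-4b,2b)$ in (ii).

We attach a positive integer $n_u$ to each real place $u$ of $\ell_0=\ell\cap\Qtr$. In (i), put $n_u=n-b$. In (ii), Lemma \ref{lem-fields} shows that two places $u$ lie above each real place of $k_0$, and we give them the values $n-b$ and $n-3b$.

Let $F$ be a CM quadratic extension of $\ell_0$, and let $\xi$ be given by (R1) for these integers. In rank one we have $\ell=\ell_0$. There we choose $F$ so that the finite places where $D$ ramifies do not split in $F$, and we choose $\xi$ to be non-invariant at those places.

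The extension $\ell F/\ell$ is quadratic by Lemma \ref{lem-fields}. Let $\sigma$ be the representation of $GL_2(\bA_\ell)$ automorphically induced from $\xi\circ N_{\ell F/F}$ \cite[\S12]{JL}. The two extensions to $\ell F$ of an embedding of $\ell$ are complex conjugate on $F$. So $\sigma$ has infinitesimal character $(n_u/2,-n_u/2)$ at every embedding above $u$. As $n_u\neq0$, the inducing character is not invariant under $\Gal(\ell F/\ell)$, and $\sigma$ is cuspidal.

We check that $u(\sigma,b)$ is compatible. For $b=d$ this is part of (R2). Suppose that $b=d/2$ and that $D$ ramifies at $v$. If $v$ is finite, then $\sigma_v$ is supercuspidal and $u(\sigma_v,b)$ is the Zelevinsky dual of a generalized Steinberg representation. The two characters agree up to sign on the regular elliptic set, so they do not vanish identically there. All regular elliptic classes come from the inner form. If $v$ is real, then $\sigma_v$ is in the discrete series, and compatibility is given by \cite[\S1.3]{BR}. Let $\pi$ be the transfer of $u(\sigma,b)$ to $H$.

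Write $[x]_t$ for the segment $\{x+\frac{t-1}2,x+\frac{t-3}2,\dots,x-\frac{t-1}2\}$. At an embedding above $u$, the infinitesimal character of $\pi$ is $[n_u/2]_b\cup[-n_u/2]_b$. This set is invariant under a change of sign, and its sum is zero. The block of $M'$ killed by $\varphi$ contributes a segment centered at zero. In (i), the coordinates of each $\mu_\tau$ are therefore
$$
\big[\tfrac{n-b}2\big]_b\ \cup\ [0]_{n-2b}\ \cup\ \big[-\tfrac{n-b}2\big]_b=[0]_n.
$$
In (ii), the two outer blocks correspond to the two extensions of $\tau$ to $\ell=k\ell_0$. These extensions differ on $\ell_0$. So the coordinates of $\mu_\tau$ are
$$
\big[\tfrac{n-b}2\big]_b\ \cup\ \big[\tfrac{n-3b}2\big]_b\ \cup\ [0]_{n-4b}\ \cup\ \big[-\tfrac{n-3b}2\big]_b\ \cup\ \big[-\tfrac{n-b}2\big]_b=[0]_n.
$$
In both cases $\mu\in W\rho$, and Lemma \ref{lem-derived} applies.

\smallskip
\noindent{\bf Case III: $G$ has type $D_n$ or $E_6$.} In (iii), let $P$ be the stabilizer of an isotropic line, and put $m=n-1$. In (iv), let $P$ have Levi quotient of type $D_4$, and put $m=4$. Then $M'$ has roots $\pm e_j\pm e_{j'}$ of type $D_m$. Define
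$$
(x_1,\dots,x_m)=\begin{cases}(m,m-1,\dots,1)&\text{in (iii),}\\ (8,3,2,1)&\text{in (iv).}\end{cases}
$$

We claim that both weights $(x_1,\dots,x_{m-1},\pm x_m)$ are Weyl conjugate to the half sum of the positive roots of $G$. In (iii), the remaining coordinate is $0$, and the claim is clear. In (iv), the roots of $E_6$ project to the roots of $D_4$, each once, and to the vectors $\pm e_j$ and $\frac12(\pm1,\pm1,\pm1,\pm1)$, each twice. Up to sign, the values of either weight on these three sets are
$$
11,10,9,7,6,5,5,4,3,2,1,1;\qquad 8,3,2,1;\qquad 7,6,5,4,4,3,2,1.
$$
They are non-zero integers, and six roots of $E_6$ take the value $1$. These six must be the simple roots of the positive system defined by the weight. This proves the claim.

In (iii), write $q=q'\perp\langle1,-1\rangle$. Then $M'=\Spin(q')$, and $\det q'$ is a square in $\ktr$.

Suppose first that $k$ is totally real. In (iii), $\det q'$ is totally positive, so both entries of each signature of $q'$ are even. In (iv), $M'$ is an inner form of $\Spin(4,4)$ at each real place. In both cases $M'_\infty$ has a compact Cartan subgroup. It therefore has a discrete series representation with infinitesimal character $(x_1,\dots,x_m)$ at every place. Now apply (R3) and Lemma \ref{lem-derived} with $H=M'$. This is the construction of \cite{BC}.

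Suppose next that $G$ is quasi-split. In (iv), $M'$ is then quasi-split and splits over an extension of degree at most two inside $\ktr$. So in both cases $M'=\Spin(q')$ with $q'$ quasi-split and $\det q'$ a square in $\ktr$. By Lemma \ref{lem-fields}, $\det q'$ is represented modulo squares by a totally positive $\delta\in k_0$. Put
$$
F_1=k_0(\sqrt{-\delta}),\qquad F_2=\dots=F_m=k_0(i).
$$
Let $\xi_j$ be a character of $F_j$ as in (R1), with all $n_w=x_j$. Let $\xi_j^c$ be its composition with complex conjugation on $F_j$, and put
$$
\chi_j=(\xi_j/\xi_j^c)\circ N_{kF_j/F_j}.
$$
The norm maps $\bA_k^\times$ into $\bA_{k_0}^\times$, so $\chi_j$ is trivial on $\bA_k^\times$.

Let $\sigma_j$ be the automorphic induction of $\chi_j$ to $GL_2(\bA_k)$. As in Case II, it is cuspidal, and it has infinitesimal character $(x_j,-x_j)$ at every embedding. In particular, the $\sigma_j$ are distinct. The central character of $\sigma_j$ is the quadratic character of $kF_j/k$, so the product of these characters is attached to $(-1)^m\delta$. Finally, the partial $L$-function
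$$
L^S(z,\sigma_j,\mathrm{Sym}^2)=\zeta_k^S(z)\,L^S(z,\chi_j^2)
$$
has a pole at $z=1$. By (R4), $H=SO(q')$ has a cuspidal representation with infinitesimal character $(x_1,\dots,x_{m-1},\pm x_m)$ at each embedding. Lemma \ref{lem-derived} completes the proof.
\end{proof}

\begin{example}
Let $G=SL_3(D)$, where $D$ is a division algebra of degree three over $\bQ$. Then $G_\infty=SL_9(\bR)$, and no group $M^1$ has a discrete series. Case II uses the blocks $(6,3)$ and a CM modular form of weight $7$. The segments are
$$
\{4,3,2\}\cup\{-2,-3,-4\}\quad\text{on }GL_2(D),\qquad\{1,0,-1\}\quad\text{on }D^\times.
$$
Their union is the set of coordinates of $\rho$.
\end{example}

We end with two consequences of Theorems \ref{thm-finite} and \ref{thm-infinite}.

\subsection{The converse of the Borel--Casselman theorem}

\begin{corollary}\label{cor-converse}
Let $k$ be a number field.
\begin{itemize}
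\item[(a)] Suppose that $k$ is totally real or contains a CM field. If $G$ violates {\rm (BC)}, then $H_{(2)}(\Gamma,\bC)$ is infinite-dimensional for some congruence subgroup $\Gamma$.
\item[(b)] For every other $k$, there is a $k$-group $G$ which violates {\rm (BC)}, although $H_{(2)}(\Gamma,E)$ is finite-dimensional for all arithmetic $\Gamma$ and all $E$.
\end{itemize}
\end{corollary}
\begin{proof}
In (a), $G$ is critical by Proposition \ref{prop-critical}(2) or by definition, and Theorem \ref{thm-infinite} applies.

In (b), we have $k\neq k_0$. Starting from a rational prime which splits completely in $k$, choose two distinct primes of $k$ above the same prime of $k_0$. By weak approximation, there is $\delta\in k$ which is positive at all real places and has valuations $1$ and $0$ at these two primes. An element of $k_0^\times k^{\times2}$ has valuations of the same parity there. So $\delta$ is not a square in $\ktr$, by Lemma \ref{lem-fields}. Let
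$$
q=\langle1,-1\rangle^{\perp4}\perp\langle1,-\delta\rangle,\qquad G=\Spin(q).
$$
Since $-\det q=\delta$, the group $G$ is not critical, and Theorem \ref{thm-finite} gives finite-dimensionality.

Let $P$ be the stabilizer of an isotropic line. At a real place $v$, we have $G(k_v)=\Spin(5,5)$, whose maximal compact subgroup has rank four. The subgroup $\Spin(4,4)\subset P(k_v)$ contains a compact torus of that rank. At a complex place, every parabolic subgroup contains a maximal torus of $K_v$. Hence $P$ violates (BC).
\end{proof}

\subsection{Chevalley groups}
For split groups the answer involves only the field and the Weyl group.

\begin{corollary}\label{cor-split}
Let $G$ be split over $k$. Then $H_{(2)}(\Gamma,E)$ is finite-dimensional for all arithmetic $\Gamma$ and all $E$ if and only if $-1\in W$ and $k$ contains no CM field.
\end{corollary}
\begin{proof}
By Theorems \ref{thm-finite} and \ref{thm-infinite}, the first condition holds exactly when $G$ is not critical. Suppose that $k$ contains no CM field. The split form of dimension $2n$ has $-\det q=(-1)^{n+1}$, and $-1$ is not a square in $\ktr$. So the critical split groups are those of types $A_n$ with $n\geq2$, $D_n$ with $n$ odd, and $E_6$. These are the types for which $-1\notin W$.
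\end{proof}

\begin{example}
Let $k_1$ be generated by a root of $x^4+x+1$, and let $k_2$ be the field of fifth roots of unity. Both are totally imaginary quartic fields. The polynomial has Galois group $S_4$, so $k_1$ has no quadratic subfield and contains no CM field. The field $k_2$ is CM.

The groups $Sp_{2n}(\mathcal O_{k_1})$ and $Sp_{2n}(\mathcal O_{k_2})$ are irreducible lattices of $\bQ$-rank $n$ in $Sp_{2n}(\bC)\times Sp_{2n}(\bC)$, and their rational parabolic subgroups have the same types. By Corollary \ref{cor-split}, every subgroup of finite index in the first has finite-dimensional $L^2$-cohomology. By Theorem \ref{thm-infinite}, every sufficiently small congruence subgroup of the second has infinite-dimensional $L^2$-cohomology.
\end{example}

\end{document}
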